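\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cN{\mathcal N}\def\cZ{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{The Exact Parameter-free Threshold for Correlated Spiked Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the point at which inference becomes possible in the correlated spiked Wigner and Wishart models when the parameters are unknown. For two views, Du, Hu and Lepsveridze gave a parameter-free spectral algorithm that succeeds when the correlation exceeds a threshold $\kappa$ by a constant. We prove that in dimension $N$ the parameter-free boundary is $\kappa+c_*(\log N/N)^{1/3}$, with an explicit constant $c_*$. Above it, a polynomial-time procedure achieves strong detection, and near the threshold it recovers the spikes as well as an oracle that knows the parameters. Below it, no parameter-free procedure does either, although with known parameters strong detection is possible even at $\kappa-o(1)$. The results hold for any fixed number of views.
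\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several noisy matrices, each too weak to reveal its own low-rank signal, can reveal all their signals together if the signals are correlated. The correlated spiked Wigner and Wishart models are the basic examples. The right way to combine the views depends on the signal strengths, and in the regime of interest no single view allows these strengths to be estimated. It is therefore natural to ask what is lost by not knowing them.

Du, Hu and Lepsveridze \cite{DHL} showed that, for two views, nothing is lost to first order. Their parameter-free algorithm works whenever the correlation $\rho$ exceeds the information-theoretic threshold $\kappa$ by a fixed amount. Their theorem does not cover $\rho=\kappa$, or $\rho\to\kappa$.

In this work we show that unknown parameters do have a cost, and we compute it exactly. We replace the fixed gap in \cite{DHL} by a vanishing one, and prove that neither its order nor its constant can be improved.

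\subsection{Model and problem formulation}
Fix the number of views $L\ge2$. Let $\cD$ be the set of positive definite $L\times L$ matrices with positive entries. For $\Gamma\in\cD$, the spikes $x_1,\dots,x_L\in\RR^N$ are centered and jointly Gaussian, with $\EE x_ix_j^\top=\Gamma_{ij}I_N/N$.

\subsubsection{Correlated spiked Wigner model}
We observe $x_ix_i^\top+G_i$ for $i\le L$, where the $G_i$ are independent GOE matrices with off-diagonal variance $1/N$. We set $\tau=1$.

\subsubsection{Correlated spiked Wishart model}
We observe $u_ix_i^\top+G_i\in\RR^{n\times N}$ for $i\le L$, where all entries of the $u_i$ and $G_i$ are independent $\cN(0,1/N)$ variables. The ratio $\tau=n/N$ stays in a compact subset of $(0,\infty)$.

\subsubsection{Statistical questions}
Write $\PP_\Gamma$ for the planted law, $\QQ$ for the law of pure noise, and $Z_\Gamma$ for the likelihood ratio of the data. A test achieves \emph{strong detection} if both its error probabilities tend to zero. An estimator $\hat x_i$ has norm at most one, and its \emph{overlap} is $(\hat x_i\cdot x_i)^2$. \emph{Weak recovery} means an overlap of order one. A procedure is \emph{parameter-free} if it does not depend on $\Gamma$.

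The signal-to-noise ratio is
\[
s=s(\Gamma)=\tau\,\lambda_{\max}(\Gamma\circ\Gamma),
\]
where $\circ$ is the entrywise product. The models CSWig and CSWish of \cite{DHL} are the case $L=2$, with $\Gamma_{11}=\alpha$, $\Gamma_{22}=\beta$ and $\Gamma_{12}=\rho\sqrt{\alpha\beta}$. For $\alpha,\beta<\tau^{-1/2}$, the equation $s=1$ then reads
\[
\rho=\kappa:=\Big(\frac{(1-\tau\alpha^2)(1-\tau\beta^2)}{\tau^2\alpha^2\beta^2}\Big)^{1/4}.
\]
Throughout, $\Gamma$ may depend on $N$ and ranges over an arbitrary compact set $\cK\subset\cD$. Constants $c,C>0$ and all asymptotic statements are uniform over $\cK$. Our algorithms do not know $\cK$.

\subsection{Main results}
We begin with a summary for two views.

\begin{theorem}[Informal]\label{thm:informal}
In either model, let $0<\kappa<1$ and $\rho=\kappa+\gamma\,c_*(\log N/N)^{1/3}$, with $c_*=c_*(\alpha,\beta,\tau)$ given by \eqref{eq:cstar}.
\begin{itemize}
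\item If $\gamma>1$, a parameter-free polynomial-time procedure achieves strong detection, estimates $(\alpha,\beta)$ consistently, and attains the optimal overlap, which has order $(\log N/N)^{1/3}$.
\item If $0\le\gamma<1$ and $(\alpha,\beta)$ is uniform on an arbitrarily small disc, then strong detection and consistent estimation are impossible, and every overlap is at most $N^{-1/3-c}$ with high probability.
\item If $(\alpha,\beta)$ is known, strong detection is possible for every $\gamma\ge0$, and an overlap of order $(\log N/N)^{1/3}$ is attainable for every $\gamma>0$.
\end{itemize}
\end{theorem}

For the precise statements, let $d=L(L+1)/2-1$ be the dimension of the critical surface $\{s=1\}$. Let $v$ be the positive unit top eigenvector of $\Gamma\circ\Gamma$. Define
\begin{equation}\label{eq:B}
B=\tau^{3/2}\Tr\big[(\diag(v)\Gamma)^3\big]+\iota\,\tau^{-1/2}\sum_{i}v_i^3,
\qquad
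\Delta_*=\Big(\frac{(2d-1)B^2\log N}{N}\Big)^{1/3},
\end{equation}
where $\iota=0$ in the Wigner model and $\iota=1$ in the Wishart model. For fixed $\varepsilon\in(0,1)$, put
\[
\cK^+=\{\Gamma\in\cK: s\ge1+(1+\varepsilon)\Delta_*\},\qquad
\cK^-=\{\Gamma\in\cK: s\le1+(1-\varepsilon)\Delta_*\}.
\]
We call a sequence of priors $\nu=\nu_N$ on $\cK$ \emph{spread} if every ball of radius $\varrho$ has mass at most $C\varrho^d$. An example is the uniform measure on a piece of the hypersurface $\{s=1+(1-\varepsilon)\Delta_*\}$.

\begin{theorem}[Parameter-free detection]\label{thm:detect}
In both models the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is a parameter-free polynomial-time test that, for every $\cK$ and $\varepsilon$, achieves strong detection uniformly over $\cK^+$.
\item Let $\nu$ be a spread prior on $\cK^-$. Every test with $\QQ(\mathrm{reject})=o(1)$ has average power $\int\PP_\Gamma(\mathrm{reject})\,\nu(d\Gamma)=o(1)$.
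\end{enumerate}
\end{theorem}

For $L=2$ and $\rho=\kappa$, the vector $v$ is proportional to $(\sqrt{1-\tau\beta^2},\sqrt{1-\tau\alpha^2})$, and $\partial_\rho s=4\tau\alpha\beta\kappa v_1v_2$. The boundary $s=1+\Delta_*$ thus corresponds to
\begin{equation}\label{eq:cstar}
c_*=(3B^2)^{1/3}\,\frac{2-\tau\alpha^2-\tau\beta^2}{4\tau^2\alpha^2\beta^2\kappa^3},
\end{equation}
with $B$ evaluated at $\rho=\kappa$. For the Wigner example $\alpha=\beta=0.8$ simulated in \cite{DHL}, one finds $\kappa=0.75$ and $c_*\approx1.475$.

The next theorem is the benchmark with known parameters. In particular, at $\rho=\kappa$ strong detection is possible and weak recovery is not. Put $\omega_i=v_i(s-1)/(\sqrt\tau B)$.

\begin{theorem}[Known parameters]\label{thm:known}
In both models the following hold under $\PP_\Gamma$.
\begin{enumerate}[label=(\roman*)]
\item Strong detection is possible if and only if $\liminf s\ge1$.
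\item If $s\ge1$ and $s\to1$, then
\[
\log Z_\Gamma=(1+o_\PP(1))\Big(\frac{\log N}{12}+\frac{N(s-1)^3}{12B^2}\Big).
\]
\item Every estimator has $\EE(\hat x_i\cdot x_i)^2\le C(N^{-1/3}+(s-1)_+)$. If $s\to1$ and $s-1\ge c(\log N/N)^{1/3}$, the bound improves to $(1+o(1))\omega_i$, and some estimator has overlap $(1+o_\PP(1))\omega_i$.
\end{enumerate}
\end{theorem}

Without the parameters, the overlap jumps by a power of $N$ at the detection boundary.

\begin{theorem}[Parameter-free recovery]\label{thm:recover}
In both models the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are parameter-free randomized polynomial-time estimators $\hat x_i$ and $\hat\Gamma$ with these properties. If $\Gamma\in\cK^+$ and $s\to1$, then $(\hat x_i\cdot x_i)^2=(1+o_\PP(1))\omega_i$ for each $i$. If also $s-1=O(\Delta_*)$, then $\|\hat\Gamma-\Gamma\|\le N^{-1/6+o(1)}$ with high probability.
\item Let $\Gamma$ be drawn from a spread prior on $\cK^-$. Every estimator has $(\hat x_i\cdot x_i)^2\le N^{-1/3-c}$ with high probability. Every $\hat\Gamma$ has $\PP(\|\hat\Gamma-\Gamma\|\le a)\le C\sqrt a+o(1)$ for each $a\in(0,1)$.
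\end{enumerate}
\end{theorem}

The third model of \cite{DHL}, canonical correlation analysis (CCA), has no parameter other than $\rho$. We recall it in Appendix~\ref{sec:cca} and show that it has no such cost.

\begin{prop}[CCA]\label{prop:cca}
In the CCA model with $\kappa<1$, one test achieves strong detection uniformly over $\rho\in[\kappa,1]$. If $\rho=\kappa+o(1)$, strong detection is possible and weak recovery is not.
\end{prop}

\subsection{Related work and connections to our approach}
The threshold $s=1$ appears in \cite{YLS}. For two views, Li \cite{Li} reaches it by counting cycles. For $L$ Wigner views, Yang, Sen and Lu \cite{YSL} reach it by a spectral method. Both algorithms use the parameters. The closest work is \cite{DHL}, which scans a top eigenvalue over a fixed grid of signal strengths and asks for a parameter-free method with more views. All these results keep $s$ a fixed distance from one. Our test also scans a grid, but it uses the whole spectrum of matrices such as those in \cite{DHL,YSL}; see Lemma~\ref{lem:compute}.

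For one view, the subcritical likelihood ratio was studied in \cite{OMH,EKJ}. Near criticality, its null distribution for spherical priors follows from work on spherical spin glasses \cite{Lan,JKOP,CL}, where a term of order $\log N$ already appears; see \cite{DH} for Ising spins. We need the planted distribution, for several views and misspecified parameters, and we do not use those results. That adaptation can cost a logarithmic factor in testing is classical in nonparametric statistics \cite{Spo}.

Several of our tools are borrowed. Lemma~\ref{lem:moment} combines Kahane's inequality \cite{Kah} with Guerra's replica-symmetric bound \cite{Gue} at fixed overlap with the signal, as in \cite{EK}. We follow the likelihood ratio by stochastic calculus as in \cite{CN}. A weak side channel is a standard device for overlap concentration \cite{Bar}, and here it also plays the role of the ghost field of \cite{AB}. The lower bound is a truncated second moment argument of the kind used for multiplicative chaos \cite{Ber}. The comparison of a mixture posterior with the true one follows the ideas of \cite{YB,Ver}.

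\subsection{Proof outline}
Along the critical surface, parameters much closer than $N^{-1/6}$ give indistinguishable laws (Lemma~\ref{lem:tv}). Parameters much farther apart give weakly correlated likelihood ratios (Lemma~\ref{lem:cross}). There are thus $N^{d/6+o(1)}$ alternatives in effect, and the true one stands out exactly when $\log Z_\Gamma$ exceeds $\frac d6\log N$. By Theorem~\ref{thm:known}(ii), this happens at $s=1+\Delta_*$.

Section~\ref{sec:setup} puts the two models in one form. Section~\ref{sec:tails} shows that a single scalar governs all posterior overlaps. Section~\ref{sec:lr} analyzes that scalar and proves Theorem~\ref{thm:known}. Sections~\ref{sec:upper} and~\ref{sec:lower} give the algorithms and the lower bounds.

\subsection{Extensions and open questions}
We do not treat the case $\gamma=1$ of Theorem~\ref{thm:informal}, non-Gaussian priors, or parameters on the boundary of $\cD$. Theorem~\ref{thm:recover} concerns a vanishing gap; for two views and a fixed gap, weak recovery is the result of \cite{DHL}. Our running time is a polynomial of high degree. It would be interesting to find the exact boundary for the simpler top eigenvalue scan.

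\section{A common form for the two models}\label{sec:setup}

We use the scales
\[
\ell=\log N,\quad \delta=(\ell/N)^{1/3},\quad \Delta_0=\ell N^{-1/3},\quad
\eta_1=e^{\sqrt\ell}N^{-1/3},\quad \varrho_1=e^{\sqrt\ell}N^{-1/6}.
\]
We take $N$ large, write $\tr=N^{-1}\Tr$, and write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\subsection{Overlaps}
Stack the latent vectors into $x=(x_j)_j$, where $x_{L+i}=u_i$ in the Wishart model. The prior is $\pi=\pi_\Gamma=\cN(0,\Sigma/N)$. Let $P_j$ project on block $j$, and put $P(a)=\sum_ja_jP_j$. Let $\cA$ be the algebra of matrices $A\otimes I_N$, respectively $(A\otimes I_N)\oplus(A'\otimes I_n)$, with $A,A'\in\RR^{L\times L}$. It has bounded dimension and contains $\Sigma$ and the $P_j$. By $\chi^2$ concentration, the compact set
\[
\cE=\cE_\Gamma=\big\{x:\ |x\cdot Ax-\tr(A\Sigma)|\le\ell N^{-1/2}\|A\|\text{ for all }A\in\cA\big\}
\]
satisfies $\pi(\cE^c)\le e^{-c\ell^2}$.

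Put $\mu(x)=\sqrt{N/2}\,(x_ix_i^\top)_{i\le L}$, respectively $\mu(x)=\sqrt N(u_ix_i^\top)_{i\le L}$. After rescaling, the data are $\mu(x)$ plus a standard Gaussian vector, for the Frobenius inner product. With $r=r(x,x')=(x_j\cdot x'_j)_j$,
\[
\mu(x)\cdot\mu(x')=\tfrac N2\,r\cdot Jr,\qquad
J=I_L,\quad\text{respectively}\quad J=\begin{pmatrix}0&I_L\\I_L&0\end{pmatrix}.
\]

Let $V_{jk}=\tr(P_j\Sigma P_k\Sigma)$, so that $V=\Gamma\circ\Gamma$, respectively $V=(\Gamma\circ\Gamma)\oplus\tau I_L$. In the Wishart model, the eigenvalues of $JV$ are the square roots, with both signs, of those of $\tau\Gamma\circ\Gamma$. The top eigenvalue of $JV$ is therefore $\lambda=s$, respectively $\lambda=\sqrt s$. Put $\bar J=J/\lambda$. By Perron--Frobenius, $\bar JV$ has the simple eigenvalue $1$ with a positive eigenvector $\xi$, and its other eigenvalues lie in $[-1,1-c]$. Normalize $\xi\cdot V\xi=1$ and set
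\[
\zeta=V\xi,\qquad \Xi=P(\xi),\qquad b=\tr\big[(\Xi\Sigma)^3\big]>0 .
\]
Then $\bar J\zeta=\xi$ and $\xi\cdot\zeta=1$. At $s=1$ we have $\xi=v$ and $b=B$, respectively $\xi=2^{-1/2}(\tau^{1/2}v,\tau^{-1/2}v)$ and $b=2^{-3/2}B$. So in both models, as $s\to1$,
\begin{equation}\label{eq:dictionary}
\frac{(\lambda-1)^3}{b^2}=(1+o(1))\frac{(s-1)^3}{B^2},\qquad
\frac{\zeta_i(\lambda-1)}{b}=(1+o(1))\,\omega_i\quad(i\le L).
\end{equation}

Define the \emph{critical overlap} and the \emph{residual overlaps} by
\[
w=\xi\cdot r=x\cdot\Xi x',\qquad R_A=x\cdot Ax'-\tr(A\Sigma\Xi\Sigma)\,w\quad(A\in\cA).
\]
Let $R$ list the $R_A$ over a fixed basis of $\cA$. The vector $r^\perp=r-\zeta w$ has entries $R_{P_j}$ and is orthogonal to $\xi$. Hence
\begin{equation}\label{eq:K}
K:=\lambda^{-1}\mu(x)\cdot\mu(x')=\tfrac N2w^2+\tfrac N2\,r^\perp\cdot\bar Jr^\perp .
\end{equation}

\subsection{Two observation channels}
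Call the planted vector $x^0$. With independent standard Brownian motions $\mathsf B,\mathsf B'$, consider the observations
\[
Y_\theta=\theta\mu(x^0)+\mathsf B_\theta,\qquad h\sqrt N\,\Xi^{1/2}x^0+\mathsf B'_h .
\]
We index this experiment by $t=\theta\lambda$ and $h$, so the data correspond to $(t,h)=(\lambda,0)$. It is equivalent to observing $\varphi(x^0)$ plus standard Gaussian noise, where
\[
\varphi(x)\cdot\varphi(x')=K^{t,h}:=tK+Nhw .
\]
Let $Z_{t,h}$ be its likelihood ratio against pure noise, and let $Z_t=Z_{t,0}$. A tilde, as in $\tilde Z_{t,h}$, means that the integral over the prior is restricted to $\cE$. Let $x^1,x^2,\dots$ be independent posterior samples, and let $\ang\cdot$ denote the posterior average. We write $w_{01}=w(x^0,x^1)$, and so on. The sequence $x^0,x^1,\dots$ is exchangeable.

We use four standard facts. The last two are the innovation form of the likelihood ratio and the filtering equation \cite[Chapters 7 and 8]{LS}.
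\begin{enumerate}[label=(F\arabic*)]
\item If $Z'\ge0$ is a function of the observations, then $\EE[Z'/Z_{t,h}]=\EE_\QQ Z'$. In particular, $\log Z_{t'}\le\log Z_t+O_\PP(1)$ for $t'\le t$.
\item The quantities $\EE w_{12}^2$, $\EE r_{12,j}^2$ and $\EE K_{12}$ are expected squared norms of posterior means. They are therefore nondecreasing in $t$ and $h$.
\item When $t$ or $h$ increases, the increment of $\log Z_{t,h}$ is $M+\frac12[M]$, where $M$ is a martingale with $d[M]=\ang{K_{12}}\,dt+N\ang{w_{12}}\,dh$. Thus $\EE|M|\le(\EE[M])^{1/2}$.
\item If $\mathsf C$ is the posterior covariance of $\Xi^{1/2}x$, then $\partial_h\EE w_{12}=N\,\EE\|\mathsf C\|_F^2$.
\end{enumerate}

\begin{lemma}\label{lem:ibp}
Let $\Phi(x^0,\dots,x^k)$ be a Lipschitz function of a polynomial, and put $F_a=P(t\bar Jr_{0a}+h\xi)$. For $A\in\cA$,
\[
\EE[\Phi\,x^0\cdot Ax^1]=\frac1N\EE[\nabla_{x^0}\Phi\cdot\Sigma Ax^1]
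+\EE\Big[\Phi\;\Sigma Ax^1\cdot\Big(\sum_{a=1}^kF_ax^a-kF_{k+1}x^{k+1}\Big)\Big].
\]
\end{lemma}

\begin{proof}
Fix the noise and integrate by parts in $x^0\sim\cN(0,\Sigma/N)$. The posterior density of $x^a$ depends on $x^0$ through the factor $e^{K^{t,h}(x^0,x^a)}$ and its normalization, and $\nabla_{x^0}K^{t,h}(x^0,x^a)=NF_ax^a$.
\end{proof}

\section{Overlap tail bounds}\label{sec:tails}

Above the threshold, the second moment of the likelihood ratio is too large to be useful. We use the moment of order $3/2$ instead.

Let $H$ be a continuous centered Gaussian field on a compact set, with covariance $K_1$. For a finite measure $\sigma$, put $\cZ(K_1)=\int e^{H(x)-K_1(x,x)/2}\sigma(dx)$. Kahane's inequality \cite{Kah} states that if $K_1\le K_2$ pointwise, then $\EE f(\cZ(K_1))\le\EE f(\cZ(K_2))$ for convex $f$ of polynomial growth. Note also that adding a constant $a\ge0$ to the covariance multiplies $\EE\cZ^p$ by $e^{ap(p-1)/2}$.

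\begin{lemma}\label{lem:moment}
If $\Delta_0\le\Delta\le1$, $t\le1+\Delta$ and $h\le\Delta^2$, then $\EE_\QQ\tilde Z_{t,h}^{3/2}\le e^{CN\Delta^3}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to a sum of squares.} Put $d_j=\xi_j/\zeta_j$. The entries of $\bar J$ are nonnegative, and $2r_jr_k\le(\zeta_k/\zeta_j)r_j^2+(\zeta_j/\zeta_k)r_k^2$. Hence $r\cdot\bar Jr\le\sum d_jr_j^2$. Also $w^2\le\sum d_jr_j^2$ by Cauchy--Schwarz, and $2hw\le\Delta^3+\Delta w^2$. Therefore
\[
K^{t,h}\le\tfrac N2\Delta^3+\tfrac N2(1+2\Delta)\textstyle\sum_jd_jr_j^2 .
\]
Multiply block $j$ by $((1+2\Delta)d_j)^{1/4}$, and keep the names $\Sigma,V,\cE$ for the rescaled objects. The new $V$ has nonnegative entries and the positive eigenvector $(\xi_j/\sqrt{d_j})_j$, with eigenvalue $1+2\Delta$. So $\|V\|=1+2\Delta$. By Kahane's inequality, it suffices to treat the covariance $K_0=\frac N2|r|^2$.

\textbf{Step 2: fixing the overlap.} By the Cameron--Martin formula,
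\[
\EE\cZ(K_0)^{3/2}=\int_\cE\pi(dx^0)\,\EE\Big(\int_\cE e^{K_0(x^0,x)}e^{H(x)-K_0(x,x)/2}\pi(dx)\Big)^{1/2}.
\]
On $\cE\times\cE$ we have $|r|\le C$. Hence $e^{K_0}\le C\sum_ue^{N(u\cdot r-|u|^2/2)}$, where $u$ runs over an $N^{-1/2}$-net of that ball, of size $N^{O(1)}$. The square root is subadditive, so we may treat each $u$ separately.

Put $Q=\sum_j|u_j|P_j$. Then $K_0(x,x')+\frac N2|u|^2\ge Nx\cdot Qx'$. Apply Kahane's inequality with $f=-\sqrt{\,\cdot\,}$, and then drop the restriction $x\in\cE$. With $g$ standard Gaussian, the term indexed by $u$ is at most a constant times
\begin{equation}\label{eq:term}
e^{-N|u|^2/4+N|u|^2/16}\;\EE_g\Big(\int e^{Nx^0\cdot P(u)x+\sqrt Ng\cdot Q^{1/2}x-Nx\cdot Qx/2}\,\pi(dx)\Big)^{1/2}.
\end{equation}

\textbf{Step 3: the Gaussian integral.} Write $P(u)=EQ$, where $E\in\cA$ is diagonal with entries $\pm1$. Put $S=Q^{1/2}\Sigma Q^{1/2}$ and $z=\sqrt NEQ^{1/2}x^0$. The inner integral in \eqref{eq:term} equals $\det(I+S)^{-1/2}\exp\{\frac12(z+g)\cdot S(I+S)^{-1}(z+g)\}$. The expectation over $g$ is therefore
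\[
\det(I+S)^{1/4}\det(I+S/2)^{-1/2}\exp\big\{\tfrac12z\cdot S(2I+S)^{-1}z\big\}.
\]
Since $x^0\in\cE$, and by von Neumann's trace inequality,
\[
z\cdot S(2I+S)^{-1}z-CN\Delta|u|^2\le\Tr[S(2I+S)^{-1}ESE]\le\Tr[S^2(2I+S)^{-1}].
\]
So \eqref{eq:term} is at most $\exp\{N(-\frac3{16}|u|^2+C\Delta|u|^2+\tr\phi(S))\}$, where
\[
\phi(y)=\tfrac14\log(1+y)-\tfrac12\log(1+y/2)+\frac{y^2}{2(2+y)},\qquad
\tfrac38y-\phi'(y)=\frac{y^2(6+11y+3y^2)}{8(1+y)(2+y)^2}.
\]
Thus $\phi(y)\le\frac3{16}y^2-cy^3$ on $[0,C]$. Moreover $\tr S^2\le\|V\||u|^2$ and $\tr S^3\ge c(\tr S)^3\ge c|u|^3$. The exponent is at most $N(C\Delta|u|^2-c|u|^3)\le CN\Delta^3$. Since $N\Delta^3\ge\ell^3$, this also absorbs the size of the net.
\end{proof}

\begin{lemma}\label{lem:tails}
For each fixed $p<\infty$ the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\Delta_0\le\Delta\le c$, $t\le1+\Delta$ and $h\le\Delta^2$, then $\|w_{01}\|_p\le C\Delta$ and $\|R_{01}\|_p\le C\Delta^{3/2}$.
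\item If $h=0$ and $t=1-\eta$ with $N^{-1/3}\le\eta\le1$, then $\|w_{01}\|_p+\|R_{01}\|_p\le C\ell(N\eta)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All overlaps have bounded moments, so it suffices to prove the bounds outside an event of probability $e^{-c\ell^2}$.

\textbf{Step 1: a bound on $K^{t,h}_{01}$ in case (a).} Let $Y$ be $\varphi(x^0)$ plus noise, and $Z=Z_{t,h}$. Then
\[
\tilde Z(Y+\Delta\varphi(x^0))=Z(Y)\,\big\langle 1_\cE(x^1)e^{\Delta K^{t,h}_{01}}\big\rangle .
\]
Let $\tilde Z'$ be the restricted likelihood ratio for the signal $(1+\Delta)\varphi$. By H\"older's inequality and Lemma~\ref{lem:moment}, applied with $4\Delta$,
\[
\EE\big[1_\cE(x^0)\tilde Z(Y+\Delta\varphi(x^0))^{1/2}\big]=\EE_\QQ[\tilde Z'\tilde Z^{1/2}]\le e^{CN\Delta^3}.
\]
By (F1), $\PP(Z<e^{-\Delta T/2})\le e^{-\Delta T/2}$. A posterior probability is at most its square root, so
\[
\PP(K^{t,h}_{01}>T)\le2\pi(\cE^c)+e^{-\Delta T/2}+e^{-\Delta T/4+CN\Delta^3}.
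\]
This is at most $e^{-c\ell^2}$ for $T=C_1N\Delta^2$ with $C_1$ large.

\textbf{Step 2: passing to the prior.} Let $\cF$ be a set of pairs. Since $\ang{1_\cF}\le\ang{1_\cF}^{1/2}$,
\begin{equation}\label{eq:transfer}
\PP((x^0,x^1)\in\cF)=\EE_\QQ[Z\ang{1_\cF}]\le\big(\EE_\QQ[Z^2\ang{1_\cF}]\big)^{1/2}
=\Big(\iint_\cF e^{K^{t,h}}d\pi\,d\pi\Big)^{1/2}.
\end{equation}
Fix $x^0\in\cE$, let $x^1\sim\pi$, and put $\epsilon_0=\ell N^{-1/2}$. The variables $\sqrt N\,x^0\cdot Ax^1$ are jointly Gaussian, with covariances $\tr(A\Sigma A'^\top\Sigma)+O(\epsilon_0)$. Thus $W=\sqrt Nw$ has variance $1+O(\epsilon_0)$, and $\sqrt NR=O(\epsilon_0)W+X$, where $X$ is Gaussian and independent of $W$. Let $X'$ be the part of $X$ that corresponds to $r^\perp$. By \eqref{eq:K},
\[
K\le\tfrac12W^2+\tfrac12X'\cdot\bar JX'+C\epsilon_0(W^2+|X|^2).
\]
The covariance of $X'$ is $V-\zeta\zeta^\top+O(\epsilon_0)$. The matrix $\bar J(V-\zeta\zeta^\top)$ has the eigenvalues of $\bar JV$, with $1$ replaced by $0$. So for a small $c_0>0$, uniformly in $t'\in[0,1]$,
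\[
\EE\exp\{\tfrac{t'}2X'\cdot\bar JX'+2c_0|X|^2\}\le C .
\]

\textbf{Step 3: conclusion.} In case (a), put $U=\frac14\Delta W^2+c_0|X|^2$. We have $(1-4\Delta)t\le1-3\Delta$ and $Nh|w|\le\frac12N\Delta^3+\frac12\Delta W^2$. Hence
\[
\int e^{(1-4\Delta)K^{t,h}+U}\pi(dx^1)\le C\Delta^{-1/2}e^{N\Delta^3/2}.
\]
On $\{K^{t,h}\le T\}$, the missing factor $e^{4\Delta K^{t,h}}$ is at most $e^{4C_1N\Delta^3}$. Apply \eqref{eq:transfer} to $\cF=\{x^0\in\cE,\ K^{t,h}\le T,\ U>C_2N\Delta^3\}$ with $C_2$ large. Together with Step 1, this shows that $U\le C_2N\Delta^3$ with probability $1-e^{-c\ell^2}$, which gives (a).

In case (b), put $U=\frac14\eta W^2+c_0|X|^2$. Then $\int e^{tK+U}\pi(dx^1)\le C\eta^{-1/2}$, and we apply \eqref{eq:transfer} to $\{x^0\in\cE,\ U>\ell^2\}$.
\end{proof}

\section{Analysis of the likelihood ratio}\label{sec:lr}

By (F3), it suffices to estimate $\ang{K_{12}}$. The term $\frac1{12}\log N$ accumulates below the threshold, and the cubic term above it. We repeatedly use that $x^1\cdot Ax^1=\tr(A\Sigma)+O(N^{-1/2})$ in every $L^p$.

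\subsection{Below the threshold}

\begin{prop}\label{prop:sub}
For $\eta_1\le\eta\le1$, we have $\EE\big|\log Z_{1-\eta}-\frac14\log\frac1\eta\big|\le C+C\sqrt{\log(1/\eta)}$.
\end{prop}

\begin{proof}
Let $t=1-\eta$ and $\sigma=\ell(N\eta)^{-1/2}$. Let $\Psi$ be $1$ or $K_{23}$, and put $\Omega=N\,\EE[r_{01}r_{01}^\top\Psi]$. Apply Lemma~\ref{lem:ibp} with $A=P_j$ and $\Phi=r_{01,k}\Psi$. By Lemma~\ref{lem:tails}(b), in every $L^p$,
\[
\Sigma P_jx^1\cdot F_1x^1=t(V\bar Jr_{01})_j+O(\sigma^2),\qquad \Sigma P_jx^1\cdot F_ax^a=O(\sigma^2)\quad(a\ge2).
\]
Therefore
\[
(I-tV\bar J)\,\Omega=V\,\EE\Psi+O(N\sigma^3\|\Psi\|_2).
\]
Since $\det(I-tV\bar J)\asymp\eta$, the inverse of $I-tV\bar J$ has norm at most $C/\eta$. As $\EE[K_{01}\Psi]=\frac12\Tr(\bar J\Omega)$, we get
\[
\EE[K_{01}\Psi]=k(t)\,\EE\Psi+O(N\sigma^3\|\Psi\|_2/\eta),\qquad k(t):=-\tfrac12\partial_t\log\det(I-tV\bar J).
\]
Here $|k(t)|\le C/\eta$ and $\|K_{23}\|_2\le C\ell^2/\eta$. Also $\EE\ang{K_{12}}^2=\EE[K_{01}K_{23}]$. The two choices of $\Psi$ thus give
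\[
\EE(\ang{K_{12}}-k(t))^2\le C\ell^5\eta^{-2}(N\eta^3)^{-1/2}.
\]
The square root of this bound has integral $o(1)$ over $\eta\in[\eta_1,1]$. Hence the bracket $[M]$ at time $1-\eta$ equals $\int_0^{1-\eta}k+o(1)=\frac12\log(1/\eta)+O(1)$ in $L^1$. Now apply (F3).
\end{proof}

\subsection{Near the threshold}

\begin{lemma}\label{lem:scalar}
In the setting of Lemma~\ref{lem:tails}(a), every Lipschitz $\psi:\RR\to[-1,1]$ satisfies
\[
\big|\EE\big[\psi(w_{01})\big(tb\,w_{02}w_{12}-(t-1)w_{01}-h\big)\big]\big|\le C\big(\mathrm{Lip}(\psi)/N+\Delta^{5/2}\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ibp} with $A=\Xi$, $\Phi=\psi(w_{01})$ and $k=1$. The gradient term is $O(\mathrm{Lip}(\psi)/N)$. We have $\tr(\Xi\Sigma P_j\Sigma)=\zeta_j$, and $F_2=tw_{02}\Xi+O(\Delta^{3/2})$ with the error in $\cA$. So, up to errors $O(\Delta^{5/2})$ in $L^1$,
\[
\Sigma\Xi x^1\cdot F_1x^1=\zeta\cdot(t\bar Jr_{01}+h\xi)=tw_{01}+h,\qquad
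\Sigma\Xi x^1\cdot F_2x^2=tw_{02}\,x^1\cdot\Xi\Sigma\Xi x^2=tb\,w_{02}w_{12}.\qedhere
\]
\end{proof}

Let $m$ and $\mathsf C$ be the posterior mean and covariance of $\Xi^{1/2}x$. Put $\bar w=\ang{w_{12}}=|m|^2$ and $\chi=\EE\|\mathsf C\|_F^2$. Then
\begin{equation}\label{eq:decomp}
\Upsilon:=\EE[w_{02}w_{12}]=\EE[m\cdot\mathsf Cm]+\EE\bar w^2,\qquad
\EE w_{12}^2=\chi+2\EE[m\cdot\mathsf Cm]+\EE\bar w^2\le\chi+2\Upsilon .
\end{equation}

\begin{lemma}\label{lem:L2}
\begin{enumerate}[label=(\alph*)]
\item If $h=0$ and $t=1-\eta$ with $N^{-1/3}\le\eta\le\eta_1$, then $\EE w_{12}^2\le C/(N\eta)$.
\item If $N^{-1/3}\le D\le c$, $t\le1+D$ and $h\le D^2$, then $\EE w_{12}^2+\EE|r_{12}|^2\le CD^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $h_0=1/(N\eta)$ and $h\in[h_0,2h_0]$. Lemma~\ref{lem:scalar} with $\psi=1$ and $\Delta=\Delta_0$ gives
\begin{equation}\label{eq:AB}
tb\,\Upsilon\le(t-1)\EE\bar w+3h_0 .
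\end{equation}
Hence $\Upsilon\le Ch_0$ and $\EE\bar w\le3h_0/\eta$. By (F4), some $h\in[h_0,2h_0]$ has $\chi\le3/(N\eta)$. Now use \eqref{eq:decomp} and (F2).

(b) Lemma~\ref{lem:tails}(a) handles $r^\perp$, and also the case $D\ge\Delta_0/2$. Otherwise take $t=1+D$ and $h_0=D^2$. Then \eqref{eq:AB} holds again, and $\Upsilon\ge(\EE\bar w)^2$. Hence $\EE\bar w\le CD$ and $\Upsilon\le CD^2$. By (F4), some $h\in[h_0,2h_0]$ has $\chi\le C/(ND)\le CD^2$. Conclude as in (a).
\end{proof}

\subsection{Above the threshold}
Put $q_t=(t-1)/b$. For $\delta\le D\le c$, put $\epsilon=\ell^{-1/9}+D^{1/4}$ and $h_0=\epsilon D^2$.

\begin{lemma}\label{lem:conc}
For every $t\in[1,1+D]$, the average of $\EE(w_{12}-q_t)^2$ over $h\in[h_0,2h_0]$ is at most $C\epsilon D^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:L2}(b), $\|\bar w\|_2\le\|w_{12}\|_2\le CD$. Put $\vartheta=\|w_{12}-\bar w\|_2$. By \eqref{eq:decomp} and Cauchy--Schwarz, $\vartheta^2\le CD\sqrt\chi$. By (F4) and $ND^3\ge\ell\ge\epsilon^{-9}$, the average of $\chi$ is at most $CD/(Nh_0)\le C\epsilon^8D^2$. So the average of $\vartheta$ is at most $C\epsilon^2D$.

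Factor
\[
p(y):=tby^2-(t-1)y-h=tb(y-q_+)(y+q_-),\qquad q_+=q_t+O(\sqrt\epsilon D),\quad q_-\ge c\epsilon D .
\]
Let $\psi(y)$ be $(y-q_+)/D$ clipped to $[-1,1]$. For $y\ge0$ and $y'\in\RR$,
\[
\psi(y)p(y)\ge c\epsilon(y-q_+)^2,\qquad |\psi(y')-\psi(y)|\,|p(y)|\le C\big(D|y'-y|+|y'-y|^2\big).
\]
The first bound holds because $y+q_-\ge c\epsilon\max(D,|y-q_+|)$. The second is clear for $y\le2(q_++D)$. For larger $y$, its left side vanishes unless $y'<y/2$.

Apply Lemma~\ref{lem:scalar} with this $\psi$ and $\Delta=\max(D,\Delta_0)$. Its right side is at most $C\epsilon^2D^2$. Replace each overlap by $\bar w$, first in the bracket and then inside $\psi$. This costs at most $CD\vartheta$, so
\[
c\epsilon\,\EE(\bar w-q_+)^2\le\EE[\psi(\bar w)p(\bar w)]\le C(D\vartheta+\epsilon^2D^2).
\]
Average over $h$, and use $\vartheta^2\le CD\vartheta$ and $(q_+-q_t)^2\le C\epsilon D^2$.
\end{proof}

\begin{prop}\label{prop:llr}
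For $t\in[1,1+D]$,
\[
\EE\Big|\log Z_t-\frac\ell{12}-\frac{N(t-1)^3}{12b^2}\Big|\le C\sqrt\epsilon\,ND^3 .
\]
\end{prop}

\begin{proof}
All errors are in $L^1$. Proposition~\ref{prop:sub} gives $\log Z_{1-\eta_1}=\ell/12+O(\sqrt\ell)$. By \eqref{eq:K} and Lemmas~\ref{lem:tails} and~\ref{lem:L2}, the expected bracket between times $1-\eta_1$ and $1$ is at most
\[
C\int_0^{\eta_1}\big(\min(\eta^{-1},N^{1/3})+\ell^3\big)\,d\eta\le C\sqrt\ell .
\]
So $\log Z_1=\ell/12+O(\sqrt\ell)$.

By Lemma~\ref{lem:conc} and Fubini's theorem, some $h\in[h_0,2h_0]$ has $\int_1^{1+D}\EE(w_{12}-q_{t'})^2dt'\le C\epsilon D^3$. Raising the second parameter from $0$ to $h$, at time $1$ or at time $t$, produces an expected bracket of at most $CNhD\le C\epsilon ND^3$. By \eqref{eq:K}, Lemma~\ref{lem:tails} and Cauchy--Schwarz, the bracket from $(1,h)$ to $(t,h)$ is
\[
\frac N2\int_1^tq_{t'}^2\,dt'+O(\sqrt\epsilon ND^3)=\frac{N(t-1)^3}{6b^2}+O(\sqrt\epsilon ND^3).
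\]
The martingale terms are $O(\sqrt{ND^3})$, and (F3) completes the proof.
\end{proof}

\begin{lemma}\label{lem:oracle}
Let $h=0$ and $c\delta\le t-1=o(1)$. Then $\EE r_{12,i}^2\le(1+o(1))(\zeta_iq_t)^2$. Suppose further that an estimator $\hat\mu$, based on the observation at time $t$, satisfies $|\hat\mu-\ang\mu|^2=o_\PP(Nq_t^2)$. Then the top right singular vector $\hat x_i$ of its $i$th matrix has overlap $(1+o_\PP(1))\zeta_iq_t$.
\end{lemma}

\begin{proof}
Write $q=q_t$, and indicate the second parameter by a subscript. By Lemmas~\ref{lem:conc} and~\ref{lem:tails}, there is an $h$ at which $r_{12}=\zeta q+o(q)$ in $L^2$. The first claim follows from (F2). We also get $\EE_hK_{12}=(1+o(1))Nq^2/2$.

The function $t\mapsto\EE\log Z_t$ is convex, with derivative $\frac12\EE_0K_{12}$. Left difference quotients in Proposition~\ref{prop:llr} therefore give $\EE_0K_{12}\ge(1-o(1))Nq^2/2$. By orthogonality of conditional expectations,
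\[
\EE|\ang\mu_h-\ang\mu_0|^2=\lambda(\EE_hK_{12}-\EE_0K_{12})=o(Nq^2).
\]

Let $\bar x=\ang x_h$. The vectors $r(x^1,\bar x)$ and $r(\bar x,\bar x)$ are conditional expectations of $r_{12}$, so they too equal $\zeta q+o(q)$ in $L^2$. Expanding the square gives $\EE|\ang\mu_h-\mu(\bar x)|^2=o(Nq^2)$. Thus $|\hat\mu-\mu(\bar x)|=o_\PP(\sqrt Nq)$.

The $i$th matrix of $\mu(\bar x)$ has rank one and, with high probability, norm of order $\sqrt Nq$. It follows that $\hat x_i=\pm\bar x_i/|\bar x_i|+e$ with $|e|=o_\PP(1)$. Both $\bar x_i\cdot x_i^0$ and $|\bar x_i|^2$ equal $(1+o_\PP(1))\zeta_iq$. Finally, $\ang{(e\cdot x_i)^2}_h\le|e|^2\ang{r_{12,i}^2}_h^{1/2}=o_\PP(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Recall that $Z_\Gamma=Z_\lambda$. If $\liminf s\ge1$, choose $\eta\to0$ with $\eta\ge\max(\eta_1,1-\lambda)$. Proposition~\ref{prop:sub} and (F1) show that $Z_\Gamma\to\infty$ in $\PP_\Gamma$-probability, which gives strong detection. Along a subsequence with $s\le1-c$, the same proposition shows that $\log Z_\Gamma$ is tight under $\PP_\Gamma$. Then $\PP_\Gamma$ is contiguous to $\QQ$. This proves (i).

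Part (ii) follows from Proposition~\ref{prop:llr} with $D=\max(\lambda-1,\delta)$, and \eqref{eq:dictionary}. For (iii), note that $\EE(\hat x_i\cdot x_i)^2\le\EE\|\ang{x_ix_i^\top}\|_F\le\|r_{12,i}\|_2$. Apply Lemma~\ref{lem:L2}(b), and Lemma~\ref{lem:oracle} with $\hat\mu=\ang\mu$.
\end{proof}

\section{Parameter-free detection and recovery}\label{sec:upper}

\subsection{Mismatched parameters}
The next two lemmas identify the resolution $N^{-1/6}$.

\begin{lemma}\label{lem:tv}
If $\Gamma,\Gamma'\in\cK$ both have $\lambda\in[1,1+\Delta_0]$, then the total variation distance between the laws of the data is at most
\[
\ell^C\big(N^{1/3}|s(\Gamma)-s(\Gamma')|+N^{1/6}\|\Gamma-\Gamma'\|\big).
\]
\end{lemma}

\begin{proof}
We bound the Fisher information $\mathcal I$ of the data in a direction $\dot\Gamma$. Let $\mathsf s(x)$ be the score of the prior. The score of the data is $\ang{\mathsf s}$, so $\mathcal I=\EE[\mathsf s(x^0)\mathsf s(x^1)]$.

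Put $A=\frac12\dot\Sigma\Sigma^{-1}$ and $\partial_a=Ax^a\cdot\nabla_{x^a}$. The flow $\dot x=Ax$ changes $\Sigma$ at rate $\dot\Sigma$, so $\int\mathsf sf\,d\pi=\int Ax\cdot\nabla f\,d\pi$. Put $T_{ab}=\partial_a(\mu(x^a)\cdot\mu(x^b))$. As in Lemma~\ref{lem:ibp}, for a polynomial $f(x^0,x^1)$,
\[
\EE[\mathsf s(x^0)f]=\EE[\partial_0f+f\,(T_{01}-T_{02})].
\]
Apply this to $f=\mathsf s(x^1)$. In the term $\EE[\mathsf s(x^1)T_{01}]$, exchange $x^0$ and $x^1$, and apply it again to $f=T_{10}$. We obtain
\begin{equation}\label{eq:fisher}
\mathcal I=\EE[\partial_0T_{10}+T_{10}(T_{01}-T_{02})]-\EE[\ang{\mathsf s}T_{02}]
\le\|\partial_0T_{10}\|_1+2\|T_{01}\|_2^2+\sqrt{\mathcal I}\,\|T_{01}\|_2 .
\end{equation}

Now $\partial_0T_{10}$ is $N$ times a quadratic form in the overlaps of $x^0$ and $x^1$. By Lemma~\ref{lem:tails}, its $L^1$ norm is at most $CN\Delta_0^2\|\dot\Gamma\|^2$. By the same lemma, in $L^2$,
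\[
T_{01}=N\,Ax^0\cdot P(Jr_{01})x^1=N\lambda\tr(A^\top\Xi\Sigma\Xi\Sigma)\,w_{01}^2+O(N\Delta_0^{5/2}\|\dot\Gamma\|).
\]
First-order perturbation of the eigenvalue $\lambda$ gives
\[
\lambda\tr(A^\top\Xi\Sigma\Xi\Sigma)=\tfrac\lambda2\tr(\dot\Sigma\Xi\Sigma\Xi)=\tfrac\lambda4\,\xi\cdot\dot V\xi=\dot\lambda/4 .
\]
So the leading term of $T_{01}$ vanishes along level sets of $s$, and \eqref{eq:fisher} yields
\[
\sqrt{\mathcal I}\le\ell^C\big(N^{1/3}|\dot\lambda|+N^{1/6}\|\dot\Gamma\|\big).
\]
Total variation is at most the integral of $\sqrt{\mathcal I}$ along a path. Move $\Gamma$ radially to the level set of $\Gamma'$, and then follow the radial projection of the segment $[\Gamma,\Gamma']$ on that level set. This path stays in a fixed compact subset of the convex cone $\cD$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\Gamma\in\cK$ and $\Gamma'\in\cD$ both have $s\le1+\eta_1$, and suppose $\varrho=\|\Gamma-\Gamma'\|\ge\varrho_1$. Then for $x\in\cE_\Gamma$,
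\[
\int e^{\mu(x)\cdot\mu(x')}\pi_{\Gamma'}(dx')\le\frac C\varrho,\qquad
\int|r(x,x')|^2e^{\mu(x)\cdot\mu(x')}\pi_{\Gamma'}(dx')\le\frac C{N\varrho^3}.
\]
\end{lemma}

\begin{proof}
Note that $\varrho\le C$. Let $y$ be the positive unit top eigenvector of $\Gamma\circ\Gamma'$. Then
\[
2\lambda_{\max}(\Gamma\circ\Gamma')=y\cdot(\Gamma\circ\Gamma)y+y\cdot(\Gamma'\circ\Gamma')y-\sum_{i,j}y_iy_j(\Gamma_{ij}-\Gamma'_{ij})^2 .
\]
If $y$ is within a small constant of $v$, the last sum is at least $c\varrho^2$. Otherwise the spectral gap of $\Gamma\circ\Gamma$ lowers the first term by a constant. Since $\eta_1=o(\varrho^2)$, in both cases $\tau\lambda_{\max}(\Gamma\circ\Gamma')\le1-c\varrho^2$. The other eigenvalues of $\tau\Gamma\circ\Gamma'$ lie in $[0,1-c]$. This follows from the spectral gap if $\varrho$ is small, and from the bound just proved otherwise.

Let $V'_{jk}=\tr(P_j\Sigma P_k\Sigma')$. For $a\in[0,1]$, the determinant $\det(I-aJV')$ equals $\det(I-a\Gamma\circ\Gamma')$, respectively $\det(I-a^2\tau\Gamma\circ\Gamma')$. It is thus at least $c\varrho^2$. Under $\pi_{\Gamma'}$, the vector $\sqrt Nr$ is Gaussian with covariance $\bar V=V'+O(\ell N^{-1/2})$. Hence $\det(I-aJ\bar V)\ge c\varrho^2$ for all $a\in[0,1]$, and all eigenvalues of $J\bar V$ are below one. The first integral equals $\det(I-J\bar V)^{-1/2}$. The second equals the first times $N^{-1}\Tr[(I-\bar VJ)^{-1}\bar V]$, which is at most $C/(N\varrho^2)$.
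\end{proof}

\subsection{The procedure}
Take all matrices in $\cD$ with trace one and entries in $\lceil e^{\sqrt\ell}N^{1/6}\rceil^{-1}\ZZ$. Let $\cG_1$ consist of their positive multiples that satisfy
\[
s-1\in e^{-\sqrt\ell}N^{-1/3}\ZZ\cap[0,\eta_1].
\]
A ball of radius $\varrho\ge\varrho_1$ contains at most $e^{C\sqrt\ell}(\varrho N^{1/6})^d$ points of $\cG_1$, and $|\cG_1|\le N^{d/6+o(1)}$. Let $\cG_2$ consist of the matrices in $\cD$ with entries in $N^{-1}\ZZ\cap(0,\ell]$. Write $Z_{\Gamma'}(\theta)$ for the likelihood ratio of $Y_\theta$ with parameter $\Gamma'$, and put
\[
\bar Z(\theta)=\sum_{\Gamma'\in\cG_1}Z_{\Gamma'}(\theta)+\frac1{|\cG_2|}\sum_{\Gamma'\in\cG_2}Z_{\Gamma'}(\theta),
\qquad \hat\mu_\theta=\nabla_{Y_\theta}\log\bar Z(\theta).
\]
\begin{itemize}
\item The test rejects if $\bar Z(1)>\ell\,(|\cG_1|+1)$.
\item The estimator $\hat\Gamma$ maximizes $Z_{\Gamma'}(1)$ over $\cG_1$.
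\item To estimate the spikes, draw $\theta$ uniformly from $[\theta_0,1]$, where $\theta_0=1-\delta\ell^{-1/4}$. Simulate $Y_\theta=\theta Y_1+\sqrt{\theta(1-\theta)}\,g$ with fresh standard Gaussian noise $g$. Let $\hat x_i$ be the top right singular vector of the $i$th matrix of $\hat\mu_\theta$.
\end{itemize}

\begin{lemma}\label{lem:compute}
On the high-probability event $|Y_\theta|^2\le N^{5/2}$, both $\log\bar Z(\theta)$ and $\hat\mu_\theta$ can be computed to accuracy $e^{-N}$ in $N^{O(1)}$ arithmetic operations.
\end{lemma}

\begin{proof}
The grids have polynomial size. At a grid point the likelihood ratio is $\int e^Hd\pi$, where
\[
H(x)=Y_\theta\cdot\mu(x)-\tfrac\theta2|\mu(x)|^2=\tfrac N2\,x\cdot\mathbf Yx-\tfrac{\theta N}4\textstyle\sum_{j,k}J_{jk}|x_j|^2|x_k|^2
\]
for a symmetric matrix $\mathbf Y$ formed from $Y_\theta$. We have $H\le N^{5/2}$, and the integral is at least $e^{-N^2}$ by Jensen's inequality. Write $x=\Sigma^{1/2}g/\sqrt N$. Restricting to $|g|^2\le N^3$ costs $e^{-cN^3}$. On this ball $|H|\le N^{O(1)}$, so at the same cost we may replace $e^H$ by a Taylor polynomial of degree $N^{O(1)}$.

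For a homogeneous polynomial of degree $k$ in $g$, the restriction multiplies the mean by $\PP(\chi^2_{\dim g+k}\le N^3)$, which does not depend on the data. It remains to compute the joint moments of the quadratic forms $x\cdot\mathbf Yx$ and $|x_j|^2$. They are read off from the Taylor coefficients of
\begin{equation}\label{eq:det}
\det\big(I-\Sigma(z_0\mathbf Y+P(z))\big)^{-1/2}=\exp\sum_{k\ge1}\frac1{2k}\Tr\big[(\Sigma(z_0\mathbf Y+P(z)))^k\big].
\end{equation}
This is a power series in boundedly many variables, needed to polynomial order. For the gradient, each coordinate of $\mu$ adds one more quadratic form.
\end{proof}

By \eqref{eq:det}, the test depends on the data only through spectra. For two Wigner views, $\Sigma(\mathbf Y-\alpha P_1-\beta P_2)$ is similar to the matrix $W^\rho$ of \cite{DHL}.

\subsection{Proof of Theorems~\ref{thm:detect}(i) and~\ref{thm:recover}(i)}
Let $\Gamma\in\cK^+$. We call $\Gamma$ \emph{near-critical} if $\lambda\le1+\Delta_0/2$.

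\textbf{Step 1: detection.} The error under $\QQ$ is at most $1/\ell$, by Markov's inequality. By Proposition~\ref{prop:llr}, \eqref{eq:dictionary} and (F1), with high probability
\begin{equation}\label{eq:big}
\min\{Z_\Gamma(\theta_0),Z_\Gamma(1)\}\ge N^{d/6+c}.
\end{equation}
If $\Gamma$ is not near-critical, the same results give $\log Z_\Gamma(1)\ge c\ell^3$.

If $\Gamma$ is near-critical, Lemma~\ref{lem:tv} provides a point $\Gamma'\in\cG_1$ whose law is at total variation distance $o(1)$ from that of $\Gamma$. Then $Z_{\Gamma'}/Z_\Gamma\to1$ in $\PP_\Gamma$-probability. For every $\Gamma$ there is such a point in $\cG_2$, because the priors are at distance at most $C\sqrt N\|\Gamma-\Gamma'\|$. So with high probability
\begin{equation}\label{eq:cover}
\bar Z(1)\ge\tfrac12Z_\Gamma(1)\quad\text{if $\Gamma$ is near-critical},\qquad \bar Z(1)\ge N^{-C}Z_\Gamma(1)\quad\text{always}.
\end{equation}
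In either case the test rejects.

\textbf{Step 2: estimation of $\Gamma$.} Let $\Gamma$ be near-critical and $\theta\le1$. Suppose $\Gamma'\in\cG_1$ is at distance $\varrho\ge\varrho_1$ from $\Gamma$. By Lemma~\ref{lem:cross} and Jensen's inequality,
\[
\EE_\Gamma[1_\cE(x^0)Z_{\Gamma'}(\theta)]=\int_\cE\int e^{\theta\mu(x)\cdot\mu(x')}\pi_{\Gamma'}(dx')\pi_\Gamma(dx)\le C/\varrho .
\]
Sum over dyadic shells, using $d\ge2$. With high probability,
\begin{equation}\label{eq:far}
\sum_{\Gamma'\in\cG_1:\ \|\Gamma'-\Gamma\|\ge\varrho_1}Z_{\Gamma'}(\theta)\le N^{d/6+o(1)}.
\end{equation}
The grid point found in Step 1 has a larger likelihood ratio, by \eqref{eq:big}. Hence $\|\hat\Gamma-\Gamma\|\le\varrho_1$.

\textbf{Step 3: recovery.} Put $\Lambda_\theta=\log(Z_\Gamma(\theta)/\bar Z(\theta))$ and $\mathcal J=\int_{\theta_0}^1|\hat\mu_\theta-\ang\mu_\theta|^2d\theta$, where $\ang\mu_\theta$ is the true posterior mean given $Y_\theta$. By It\^o's formula, $\Lambda_1-\Lambda_{\theta_0}=M+\mathcal J/2$, where $M$ is a continuous local martingale with bracket $\mathcal J$. Since $\EE e^{-M/2-\mathcal J/8}\le1$,
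\[
\mathcal J\le4(\Lambda_1-\Lambda_{\theta_0})+O_\PP(1).
\]

Suppose $\Gamma$ is near-critical. Then $\Lambda_1\le\log2$ with high probability, by \eqref{eq:cover}. By (F1), the grid $\cG_2$ and the points of $\cG_1$ within $\varrho_1$ of $\Gamma$ contribute at most $e^{C\sqrt\ell}$ in mean to $e^{-\Lambda_{\theta_0}}$. The other points contribute $o_\PP(1)$, by \eqref{eq:big} and \eqref{eq:far}. So $\mathcal J=O_\PP(\sqrt\ell)$, and at the random time $\theta$,
\[
|\hat\mu_\theta-\ang\mu_\theta|^2=O_\PP(\ell^{3/4}/\delta)=o_\PP(N\delta^2).
\]
If $\Gamma$ is not near-critical, \eqref{eq:cover} and (F1) give $\mathcal J=O_\PP(\ell)$. The squared error is then $O_\PP(\ell^{5/4}/\delta)=o_\PP(N\Delta_0^2)$.

In both cases, $t=\theta\lambda$ satisfies $t-1=(1+o(1))(\lambda-1)$, and the squared error is $o_\PP(Nq_t^2)$. Lemma~\ref{lem:oracle} therefore applies for all $\theta$ outside a set of probability $o(1)$. With \eqref{eq:dictionary}, this completes the proof.\qed

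\section{Lower bounds}\label{sec:lower}

We now prove Theorems~\ref{thm:detect}(ii) and~\ref{thm:recover}(ii). By Proposition~\ref{prop:llr} and \eqref{eq:dictionary}, together with (F1) when $s<1$, there is $c_1>0$ such that $T=N^{d/6-c_1}$ satisfies
\[
\sup_{\Gamma\in\cK^-}\PP_\Gamma(Z_\Gamma>T)=o(1).
\]
We may thus work on the event $\{x^0\in\cE_\Gamma,\ Z_\Gamma\le T\}$. On this event the data have $\QQ$-density $\hat Z_\Gamma=\tilde Z_\Gamma1\{Z_\Gamma\le T\}$.

Write $\varrho=\|\Gamma-\Gamma'\|$. We always have $\EE_\QQ\hat Z_\Gamma\hat Z_{\Gamma'}\le T$. For $\varrho\ge\varrho_1$, Lemma~\ref{lem:cross} gives the bound $C/\varrho$. Since $\nu$ is spread and $d\ge2$, for every $a>0$,
\begin{equation}\label{eq:energy}
\iint_{\varrho\le a}\EE_\QQ[\hat Z_\Gamma\hat Z_{\Gamma'}]\,d\nu\,d\nu\le CT\varrho_1^d+Ca^{d-1}=Ca^{d-1}+o(1).
\end{equation}

\subsection{Impossibility of strong detection}
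By \eqref{eq:energy}, $\int\hat Z_\Gamma d\nu$ is bounded in $L^2(\QQ)$. By Cauchy--Schwarz, any test has average power at most $C\,\QQ(\mathrm{reject})^{1/2}+o(1)$.

\subsection{Impossibility of estimating the parameters}
Two points within $a$ of $\hat\Gamma$ are within $2a$ of each other. So by Cauchy--Schwarz and \eqref{eq:energy},
\[
\PP(\|\hat\Gamma-\Gamma\|\le a)\le\EE_\QQ\int_{\|\Gamma-\hat\Gamma\|\le a}\hat Z_\Gamma\,d\nu+o(1)\le Ca^{(d-1)/2}+o(1).
\]

\subsection{The bound on the overlap}
Put $S_\Gamma=Z_\Gamma1\{Z_\Gamma\le T\}\ang{1_\cE(x)x_ix_i^\top}$, with the posterior taken under $\Gamma$. On our event, the expected overlap of any estimator is at most
\[
\EE_\QQ\Big\|\int S_\Gamma\,d\nu\Big\|_F\le\Big(\iint\EE_\QQ\Tr(S_\Gamma S_{\Gamma'})\,d\nu\,d\nu\Big)^{1/2}.
\]
By Lemma~\ref{lem:L2}(b), $\EE_\QQ\|S_\Gamma\|_F^2\le T\,\EE_\Gamma r_{12,i}^2\le CT\delta^2$. So pairs with $\varrho<\varrho_1$ contribute at most $CT\varrho_1^d\delta^2=N^{-2/3-c_1+o(1)}$ to the double integral. For the other pairs, Lemma~\ref{lem:cross} bounds the integrand by $C/(N\varrho^3)$. They contribute at most $C/(N\varrho_1)\le N^{-5/6}$. Markov's inequality completes the proof.\qed

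\appendix
\section{Canonical correlation model at the threshold}\label{sec:cca}

After rescaling, the CCA model consists of $n$ independent Gaussian pairs $(U_\nu,V_\nu)\in\RR^m\times\RR^k$. The marginals are standard and $\EE U_\nu V_\nu^\top=\rho ab^\top$, where $a,b$ are uniform unit vectors. The dimensions grow proportionally, and $\kappa=(mk/n^2)^{1/4}$ has a limit in $(0,1)$.

\begin{proof}[Proof of Proposition~\ref{prop:cca}]
For detection we count cycles, as in \cite{Li}. Put $X_\nu=U_\nu V_\nu^\top$ and
\[
T_q=(n^2mk)^{-q/2}\sum_{\nu_1,\dots,\nu_{2q}\ \mathrm{distinct}}\Tr(X_{\nu_1}X_{\nu_2}^\top\cdots X_{\nu_{2q-1}}X_{\nu_{2q}}^\top).
\]
By rotation invariance, take $a$ and $b$ to be the first basis vectors. Then $\EE T_q=(1+o(1))(\rho/\kappa)^{2q}$. The entries of $X_\nu$ are uncorrelated. They have variance one, except that the $(1,1)$ entry has variance $1+\rho^2$.

We claim that $\mathrm{Cov}(T_q,T_{q'})\to2q\,1\{q=q'\}$, uniformly in $\rho\in[0,1]$. View a trace as a cycle whose edges are the factors and whose vertices are the matrix indices. Split each factor into its mean and its centered part. A nonzero term of the covariance matches the $p\ge1$ centered edges of one cycle with those of the other, and has $O(n^{2q+2q'-p})$ choices of samples. Matched edges identify their endpoints, and the other edges force their endpoints to equal $1$. This leaves at most $p-1$ free indices, unless $q=q'$ and the matching is one of the $2q$ isomorphisms of the cycles that preserve vertex types. Each isomorphism contributes $1+o(1)$, and all other terms contribute $O(1/n)$. This proves the claim.

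Let $\mathsf h=\sum_{q\le Q}1/(2q)$. The statistic $\sum_{q\le Q}T_q/(2q)$ has variance $\mathsf h+o(1)$. Its mean is $0$ under the null, and at least $\mathsf h-o(1)$ when $\rho\ge\kappa-o(1)$. Threshold it at $\mathsf h/2$ and let $Q\to\infty$ slowly. Chebyshev's inequality gives strong detection.

For recovery, two latent pairs with inner products $y=a\cdot a'$ and $z=b\cdot b'$ have conditional likelihood ratios whose product has null mean $(1-\rho^2yz)^{-n}$ \cite[Section 6]{DHL}. At $\rho=\kappa+o(1)$, including the densities of $y$ and $z$, the exponential rate is, up to $o(1)$, at most
\[
-\log(1-\kappa^2|yz|)+\frac m{2n}\log(1-y^2)+\frac k{2n}\log(1-z^2)
\le-\sum_{j\ge2}\frac{1-\kappa^{2j-2}}{2j}\Big(\frac mny^{2j}+\frac knz^{2j}\Big).
\]
Here we used $2\kappa^2|yz|^j\le\frac mny^{2j}+\frac knz^{2j}$. The rate is negative away from the origin. By the argument of \eqref{eq:transfer}, the inner products of two posterior samples tend to zero in probability. As in the proof of Theorem~\ref{thm:known}(iii), weak recovery is impossible.
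\end{proof}

\end{document}
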